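\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}

\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of supremum bounds for eigenfunctions on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{large graphs, delocalization, norms of eigenfunctions, universal cover.}

\begin{document}

\begin{abstract}
We give a short proof, with better constants, of the supremum bounds of Le Masson and Sabri for eigenfunctions of Schr\"odinger operators on finite graphs with few short cycles. In the bulk, we use one inequality for a local energy and look at the edge of a cycle where this energy is largest. Outside the spectrum of the universal cover, we apply an exponential weight to the eigenfunction itself. The same energy also yields their bounds on $\ell^p$-norms and on the support.
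\end{abstract}

\maketitle

\section{Introduction}

An eigenfunction on a large graph is expected to spread out when the graph looks locally like a tree with absolutely continuous spectrum. For deterministic regular graphs, this was quantified by Brooks and Lindenstrauss \cite{BL} and by Ganguly and Srivastava \cite{GS} in terms of the mass of small sets, and by Brooks and Le Masson \cite{BLM} in terms of $\ell^p$-norms. Le Masson and Sabri \cite{LS} obtained norm estimates for irregular graphs carrying a potential. Much stronger bounds are now available for most approximate eigenvectors \cite{BuL} and for random lifts \cite{HX}, but they do not apply to every eigenfunction of a given graph, as those of \cite{LS} do. The purpose of this note is to prove the estimates of \cite{LS} in a simpler way.

The idea can be seen on an $N$-cycle without potential. If $\psi$ is a real normalized eigenfunction with eigenvalue $2\cos\theta\in(-2,2)$, the energy $|\psi(k+1)-e^{-\ii\theta}\psi(k)|^2$ does not depend on $k$. It is at least $\psi(k)^2\sin^2\theta$ and its sum over $k$ is at most $4$, so $\psi(k)^2\le 4/(N\sin^2\theta)$. On a general graph there is a similar energy. It is no longer conserved, but its total cannot decrease when we pass from an edge to the edges that follow it, and this is enough.

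\subsection{Main results}

Let $G$ be a finite connected simple graph, with all degrees between $2$ and $D$, and let $H_G=\cA_G+W$, where $\cA_G$ is the adjacency matrix and $W$ is a real potential. We assume that $G$ is not a cycle (for cycles, see \S\,\ref{sec:rem}). The lift of $H_G$ to the universal cover $\cT$ is denoted by $H_\cT$, and we put $\delta_\lambda=\dist(\lambda,\sigma(H_\cT))$.

The ball $B_G(x,n)$ is the union of the paths of length at most $n$ starting at $x$. Let $\ell_G\ge1$ be the largest $n$ for which every $B_G(x,n)$ contains at most one cycle. Using induced balls instead could only decrease $\ell_G$, so our bounds also hold with that convention.

Let $B$ be the set of directed edges of $G$. For $b=(x,y)$ we write $t(b)=y$ and $\bar b=(y,x)$. We write $b\to c$, and call $c$ a \emph{successor} of $b$, if $c=(y,w)$ with $w\ne x$. Lift $b$ to an edge $(\tilde x,\tilde y)$ of $\cT$, delete this edge, and let $H_b$ be the restriction of $H_\cT$ to the component of $\tilde y$. For $\Im\gamma>0$, set
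\[
\zeta^\gamma(b)=(\gamma-H_b)^{-1}(\tilde y,\tilde y)\,.
\]
This is the quantity denoted by $\zeta_x^\gamma(y)$ in \cite{LS}.

\begin{defa}\label{def:bulk}
We say that $\lambda\in\R$ is in the \emph{bulk} if the limits $\zeta(b)=\zeta^{\lambda+\ii0}(b)$ exist and have nonzero imaginary part for all $b\in B$. We then set, for $s>1$,
\[
m(b)=|\Im\zeta(b)|\,,\qquad z_\lambda=\min_{b\in B}m(b)\,,\qquad
Z_{s,\lambda}=\max_{b\in B}\sum_{c:\,b\to c}\Big(\frac{|\zeta(b)|^2m(c)}{m(b)}\Big)^{s}.
\]
\end{defa}

These are the parameters of \cite{LS}. The bulk of that paper, which consists of the interiors of the bands of absolutely continuous spectrum of $H_\cT$, satisfies Definition~\ref{def:bulk} (see \cite{AS4} and \cite[Theorem 2.2]{LS}). This fact is what gives a meaning to the bounds stated there, and it plays no role in our proofs.

\begin{thm}\label{thm:main}
Let $H_G\psi=\lambda\psi$ with $\|\psi\|_2=1$.
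\begin{enumerate}[\rm (1)]
\item If $\lambda$ is in the bulk, then
\[
\|\psi\|_\infty\le\frac{4\sqrt D\,z_\lambda^{-2}}{\sqrt{\ell_G}}\,.
\]
\item If $\lambda\notin\sigma(H_\cT)$, then
\[
\|\psi\|_\infty\le2\Big(1+\frac{\delta_\lambda}{2D}\Big)^{-\ell_G}.
\]
\end{enumerate}
\end{thm}

This contains the main theorem of Le Masson and Sabri \cite[Theorem 1.3]{LS}, which has $8Dz_\lambda^{-4}$ in place of $4\sqrt Dz_\lambda^{-2}$, and $8D/\delta_\lambda$ in place of $2$. Indeed, $z_\lambda\le1$ by \eqref{e:current} below. Moreover $\delta_\lambda\le2D$: both adjacency operators have norm at most $D$, so $\lambda$ is within $D$ of a value of $W$, which is in turn within $D$ of $\sigma(H_\cT)$. As in \cite[Corollary 1.5]{LS}, one deduces bounds on $\|\psi\|_p\le\|\psi\|_\infty^{1-2/p}$ for $p>2$, and on the size $|\Lambda|\ge\varepsilon\|\psi\|_\infty^{-2}$ of any set $\Lambda$ carrying mass $\varepsilon$.

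The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:energy} and~\ref{sec:sup}. In Section~\ref{sec:p}, which is not needed for it, we use the same energy to recover \cite[Theorem 1.6]{LS}. There the constant in (1) below is $8Dz_\lambda^{-5}$ rather than $6\sqrt Dz_\lambda^{-2}$.

\begin{thm}\label{thm:p}
Suppose all degrees are at least $3$, and let $H_G\psi=\lambda\psi$ with $\|\psi\|_2=1$ and $\lambda$ in the bulk. Then $Z_{s,\lambda}<1$ for all $s>1$, and the following hold.
\begin{enumerate}[\rm (1)]
\item \emph{($p$-norms)} For $p>4$,
\[
\|\psi\|_p\le\frac{6\sqrt D\,z_\lambda^{-2}}{1-Z_{p/4,\lambda}^{2/p}}\cdot\frac1{\sqrt{\ell_G}}\,.
\]
\item \emph{(Support)} $|\supp\psi|\ge\frac1{4D}Z_{2,\lambda}^{-\ell_G/4}$.
\end{enumerate}
\end{thm}

\subsection{Further remarks}\label{sec:rem}

\begin{itemize}
\item In the bulk, the proof in \cite{LS} represents $\psi$ through an average of powers of a weighted non-backtracking operator and estimates the kernel of this average. The hard case is a vertex of degree $2$ on a cycle, where one must sum over paths which wind around the cycle and then leave it. We need no representation formula and no kernel. Paths are followed only inside trees, and a cycle is handled at a single vertex, chosen by maximizing the energy.

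Several ingredients are borrowed. The function $f$ of Section~\ref{sec:energy} comes from \cite{A,AS2}. Its normalization by $\sqrt m$, the identity in \eqref{e:current}, and the choice of an edge pointing away from the cycle are all in \cite{LS}. A level-by-level propagation of mass, for radial eigenvectors of regular trees, appears in \cite{GS}.

\item Outside the spectrum, \cite{LS} combines a Green function representation of $\psi$, a Combes--Thomas estimate on $\cT$ and a count of paths. We apply the weight method of Combes--Thomas and Agmon \cite{CT,Ag} directly on $G$, which removes both the Green function and the counting. This is made possible by Lemma~\ref{lem:gap}, whose proof is the familiar unrolling of a cycle. Huang and Rahman use that device for the spectral radius in \cite[Proposition 4.1]{HR}.

\item The estimates are local. Let $\ell_G(x)$ be the largest $n$ for which $B_G(x,n)$ has at most one cycle. The proof of Theorem~\ref{thm:main}\,(2) bounds $|\psi(x)|$ with $\ell_G(x)$ in place of $\ell_G$. The proof of (1) only uses balls $B_G(y,n)$ with $y\in B_G(x,n)$, so it works with $n=\lfloor\ell_G(x)/2\rfloor$. This gives $|\psi(x)|\le7\sqrt Dz_\lambda^{-2}\ell_G(x)^{-1/2}$, the case $\ell_G(x)=1$ being trivial.

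\item Lemmas~\ref{lem:energy} and~\ref{lem:gap} also hold when $G$ is an $N$-cycle. The energy is then constant along each orientation, so $\|\psi\|_\infty^2\le8z_\lambda^{-2}/N$ in the bulk. For a periodic potential, $z_\lambda$ depends only on $\lambda$ and on one period, and we recover the bulk case of \cite[Theorem 1.1]{LS}. Lemma~\ref{lem:gap} with $U=G$ shows that a cycle has no eigenvalue outside $\sigma(H_\cT)$.
\end{itemize}

\section{The energy of a directed edge}\label{sec:energy}

Let $\lambda$ be in the bulk and write $z=z_\lambda$. The Schur complement formula at the root of a tree gives the usual recursion for $\zeta^\gamma$ (see e.g.\ \cite{Klein}). In the limit $\gamma\to\lambda$, it reads
\begin{equation}\label{e:rec}
\frac1{\zeta(b)}=\lambda-W(t(b))-\sum_{c:\,b\to c}\zeta(c)\,.
\end{equation}
We have $\Im\zeta=-m$, and every edge has a successor. Taking imaginary parts in \eqref{e:rec} and using $|\zeta|\ge m$, we get
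\begin{equation}\label{e:current}
z\le\sum_{c:\,b\to c}m(c)=\frac{m(b)}{|\zeta(b)|^2}\le\frac1z\,.
\end{equation}

The real and imaginary parts of an eigenfunction solve the same equation, and their squared $\ell^2$-norms add up. For Theorem~\ref{thm:main}\,(1) we may therefore assume that $\psi$ is real, with $\|\psi\|_2=1$. For $b=(x,y)$, define
\[
f(b)=\psi(y)-\zeta(b)\psi(x)\,,\qquad E(b)=\frac{|f(b)|^2}{m(b)}\,.
\]
We call $E(b)$ the \emph{energy} of $b$.

\begin{lem}\label{lem:energy}
For every $b=(x,y)\in B$,
\begin{equation}\label{e:sub}
E(b)=\frac{\big|\sum_{c:\,b\to c}f(c)\big|^2}{\sum_{c:\,b\to c}m(c)}\le\sum_{c:\,b\to c}E(c)\,.
\end{equation}
Moreover,
\begin{equation}\label{e:size}
E(b)\ge z\,\psi(x)^2\qquad\text{and}\qquad\sum_{c\in B}E(c)\le\frac{4D}z\,.
\end{equation}
\end{lem}

\begin{proof}
By the eigenvalue equation at $y$ and \eqref{e:rec},
\[
\sum_{c:\,b\to c}f(c)=(\lambda-W(y))\psi(y)-\psi(x)-\psi(y)\sum_{c:\,b\to c}\zeta(c)=\frac{f(b)}{\zeta(b)}\,.
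\]
With \eqref{e:current}, this gives the equality in \eqref{e:sub}. The inequality is Cauchy--Schwarz.

Since $\Im f(b)=m(b)\psi(x)$, we have $E(b)\ge m(b)\psi(x)^2$. Finally, $1/m$ and $|\zeta|^2/m$ are at most $1/z$, so $E(b)\le\frac2z(\psi(x)^2+\psi(y)^2)$, and we sum over $b$.
\end{proof}

\section{The supremum bounds}\label{sec:sup}

Throughout this section, $n=\ell_G$.

\subsection{Energies in the bulk}

Call an edge $e=(x,y)$ \emph{free} if its removal disconnects $B_G(x,n)$ and the component of $y$ is a tree. Let $F_x$ be the set of free edges with origin $x$.

\begin{lem}\label{lem:free}
For every vertex $x$, we have $\sum_{e\in F_x}E(e)\le\frac{4D}{zn}$.
\end{lem}

\begin{proof}
The edges of $F_x$ and the trees behind them form a tree rooted at $x$. Direct it away from $x$, and let $L_r$ be the set of its edges ending at depth $r$, so that $L_1=F_x$. For $r<n$, the successors of the edges of $L_r$ are distinct and make up $L_{r+1}$. By \eqref{e:sub}, the total energy of $L_r$ is thus nondecreasing for $1\le r\le n$. These $n$ sets are disjoint, so the claim follows from \eqref{e:size}.
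\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
Fix a vertex $x$. Suppose first that $x$ is not on a cycle of $B_G(x,n)$. Then each edge at $x$ disconnects this ball, and at most one of them leads to a cycle. As $\deg x\ge2$, one of them is free. By \eqref{e:size} and Lemma~\ref{lem:free}, $\psi(x)^2\le4Dz^{-2}/n$, which is enough.

Now suppose that $x$ is on the unique cycle $C$ of $B_G(x,n)$. A path in this ball with both ends on $C$ must run along $C$, so $C$ has length at most $2n$. Hence $C$ is also the unique cycle of $B_G(y,n)$ for every $y\in C$, and all edges at $y$ which are not on $C$ are free.

Orient $C$, and let $b$ be one of its edges with the largest energy. If $t(b)$ has degree $2$, the next edge has the same energy by \eqref{e:sub}. Since $G$ is connected and is not a cycle, we may thus assume that $y=t(b)$ has degree at least $3$. The successors of $b$ are the next edge $c$ of $C$ and the edges of $F_y\ne\emptyset$. Put
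\[
J=\sum_{e\in F_y}m(e)\,,\qquad\Phi=\sum_{e\in F_y}E(e)\,.
\]
By \eqref{e:sub}, the Cauchy--Schwarz inequality and $E(c)\le E(b)$,
\[
\sqrt{(m(c)+J)\,E(b)}=\Big|f(c)+\sum_{e\in F_y}f(e)\Big|\le\sqrt{m(c)\,E(b)}+\sqrt{J\,\Phi}\,.
\]
We solve for $E(b)$, and use that $J\ge z$ and $m(c)+J\le1/z$ by \eqref{e:current}:
\[
E(b)\le\frac{\big(\sqrt{m(c)+J}+\sqrt{m(c)}\big)^2}{J}\,\Phi\le\frac4{z^2}\,\Phi\,.
\]
The edge of $C$ leaving $x$ has energy at most $E(b)$. Hence \eqref{e:size} and Lemma~\ref{lem:free} give $\psi(x)^2\le E(b)/z\le16Dz^{-4}/n$.
\end{proof}

\subsection{Energies outside the spectrum}

We first check that a single cycle cannot destroy a spectral gap of $H_\cT$.

\begin{lem}\label{lem:gap}
Let $U$ be a connected subgraph of $G$ with at most one cycle, and let $\phi$ be a function on $G$ such that $U$ contains every edge meeting $\supp\phi$. Then
\[
\|(H_G-\lambda)\phi\|_2\ge\delta_\lambda\|\phi\|_2\,.
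\]
\end{lem}

\begin{proof}
Let $\widetilde U$ be a component of the preimage of $U$ in $\cT$. Lift $\phi$ to $\widetilde U$ and extend it by zero to get a function $\tilde\phi$ on $\cT$. By assumption, $(H_\cT-\lambda)\tilde\phi$ is obtained from $(H_G-\lambda)\phi$ in the same way. If $U$ is a tree, then $\widetilde U$ is a copy of $U$ and we are done.

Otherwise, $\widetilde U$ is a chain of copies $(U_j)_{j\in\Z}$ of a spanning tree of $U$, each joined to the next by one edge. Restricting $\tilde\phi$ to $U_1\cup\dots\cup U_N$ creates an error only at the endpoints of two edges. The restriction $\phi_N$ therefore satisfies
\[
\delta_\lambda^2N\|\phi\|_2^2=\delta_\lambda^2\|\phi_N\|_2^2\le\|(H_\cT-\lambda)\phi_N\|_2^2=N\|(H_G-\lambda)\phi\|_2^2+O(1)\,.
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
Fix a vertex $x$ and set
\[
q=1+\frac{\delta_\lambda}{2D}\,,\qquad h(v)=q^{\max(n-d_G(x,v),\,0)}\,,\qquad\phi=(h-1)\psi\,.
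\]
For $u\sim v$ we have $|h(u)-h(v)|\le(q-1)h(u)$. Since $H_G\psi=\lambda\psi$,
\[
\big|[(H_G-\lambda)\phi](v)\big|=\Big|\sum_{u\sim v}(h(u)-h(v))\psi(u)\Big|\le(q-1)\sum_{u\sim v}|h(u)\psi(u)|\,.
\]
The function $\phi$ vanishes at distance $\ge n$ from $x$, so Lemma~\ref{lem:gap} applies with $U=B_G(x,n)$. As $\|\cA_G\|\le D$, it gives $\delta_\lambda\|\phi\|_2\le(q-1)D\|h\psi\|_2=\frac{\delta_\lambda}2\|h\psi\|_2$. Thus
\[
\|h\psi\|_2\le\|\phi\|_2+\|\psi\|_2\le\tfrac12\|h\psi\|_2+1\,,
\]
and $q^n|\psi(x)|\le\|h\psi\|_2\le2$.
\end{proof}

\section{The bounds on $p$-norms and on the support}\label{sec:p}

We now prove Theorem~\ref{thm:p}. The strategy here is that of \cite{LS}: an $\ell^1\to\ell^\infty$ bound for the support, and a $TT^\ast$ argument with Young's inequality for the $p$-norms. Working with the energy makes all matrices nonnegative, which shortens the computations. Inequalities between matrices or vectors are meant entrywise.

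We may again assume that $\psi$ is real. Indeed, if $\psi=\psi_1+\ii\psi_2$ with $\psi_1,\psi_2$ real, then $\|\psi\|_p^2\le\|\psi_1\|_p^2+\|\psi_2\|_p^2$ and $\supp\psi_j\subseteq\supp\psi$.

\subsection{A nonnegative matrix}

Let $a=\sqrt E$. Define a matrix $P$ on $B$ by
\[
P(b,c)=|\zeta(b)|\sqrt{m(c)/m(b)}\quad\text{if }b\to c\,,\qquad P(b,c)=0\quad\text{otherwise.}
\]
By \eqref{e:current}, the rows of $P$ are unit vectors in $\ell^2$, and $P(b,c)\ge z$ when $b\to c$. Each row has at least two nonzero entries, so $Z_{s,\lambda}=\max_b\sum_cP(b,c)^{2s}<1$. The equality in \eqref{e:sub} gives $a\le Pa$, hence $a\le P^ka$ for all $k$.

For $k\le\ell_G$, there are at most two chains $b=b_0\to\dots\to b_k=c$ with given $b$ and $c$. Indeed, $b_1,\dots,b_k$ is a non-backtracking walk with given ends and length in $B_G(t(b),\ell_G)$. If it uses no edge of a cycle of this ball, it is the unique shortest path between its ends. Otherwise it goes straight to the cycle, runs along it in one of two directions, and leaves it for good, so the direction determines it. Each entry of $P^k$ is thus a sum of at most two products, and
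\begin{equation}\label{e:row}
\|P^k(b,\cdot)\|_{2s}\le2Z_{s,\lambda}^{k/(2s)}\qquad(k\le\ell_G,\ s>1)\,.
\end{equation}

\subsection{The support}

By \eqref{e:row} with $s=2$, the entries of $P^{\ell_G}$ are at most $2Z_{2,\lambda}^{\ell_G/4}$. So $a\le P^{\ell_G}a$ gives
\[
0<\|a\|_\infty\le2Z_{2,\lambda}^{\ell_G/4}\,|\supp a|\,\|a\|_\infty\,.
\]
Every edge in $\supp a$ has an endpoint in $\supp\psi$, so $|\supp a|\le2D|\supp\psi|$. This proves Theorem~\ref{thm:p}\,(2).

\subsection{The $p$-norms}

Let $\iota$ be the permutation matrix of $b\mapsto\bar b$. We first show that
\begin{equation}\label{e:rev}
P^{\ast k}\le z^{-1}\iota P^k\iota\qquad(k\ge0)\,.
\end{equation}
By \eqref{e:rec}, $\Delta(b)=\zeta(b)^{-1}-\zeta(\bar b)$ depends only on the vertex $t(b)$. Put
\[
\nu(b)=\frac{|\zeta(b)\Delta(b)|}{\sqrt{m(b)m(\bar b)}}=\frac{|1-\zeta(b)\zeta(\bar b)|}{\sqrt{m(b)m(\bar b)}}=\nu(\bar b)\,.
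\]
The first expression and $\Im\Delta(b)=m(b)|\zeta(b)|^{-2}+m(\bar b)$ give $\nu\ge2$. The second, with $m\ge z$ and $|\zeta|^2\le m/z$, gives $\nu\le2/z$. If $b\to c$, then $\Delta(b)=\Delta(\bar c)$, and it follows that $P(\bar c,\bar b)=P(b,c)\nu(c)/\nu(b)$. These ratios telescope along chains, which proves \eqref{e:rev}.

Next, $PP^\ast=I+R$, where $R$ has zero diagonal and entries in $[0,1]$. An entry $R(b,b')$ can be nonzero only if $b\to\bar{b'}$, so $R\le z^{-1}P\iota$. With \eqref{e:rev}, we get
\begin{equation}\label{e:cross}
P^iRP^{\ast j}\le z^{-2}P^{i+j+1}\iota\,.
\end{equation}

Let $n=\lceil\ell_G/2\rceil$ and $S=\sum_{k<n}P^k$, where all indices start at $0$. Then $na\le Sa$. In each term $P^kP^{\ast l}$ of $SS^\ast$, substitute $PP^\ast=I+R$ until one exponent is zero. This produces terms $P^k$, $P^{\ast k}$ and $P^iRP^{\ast j}$, each at most $n$ times in total. Hence
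\[
SS^\ast\le nQ\,,\qquad Q=\sum_{k<n}(P^k+P^{\ast k})+\sum_{i,j<n-1}P^iRP^{\ast j}\,.
\]
Here $k\le\ell_G$ and $i+j+1\le\ell_G$. Put $\alpha=Z_{p/4,\lambda}^{2/p}<1$. By \eqref{e:rev}, \eqref{e:cross} and \eqref{e:row} with $s=p/4$, each row of the symmetric matrix $Q$ has $\ell^{p/2}$-norm at most
\[
2z^{-2}\Big(\frac2{1-\alpha}+\frac\alpha{(1-\alpha)^2}\Big)\le K:=\frac{4z^{-2}}{(1-\alpha)^2}\,.
\]
Young's inequality \cite[\S\,0.3]{So} states that a matrix whose rows and columns have $\ell^{p/2}$-norm at most $K$ maps $\ell^{p'}$ to $\ell^p$ with norm at most $K$, where $\frac1p+\frac1{p'}=1$. Therefore $\|S\|_{2\to p}^2=\|SS^\ast\|_{p'\to p}\le nK$. Using both parts of \eqref{e:size}, we conclude that
\[
\|\psi\|_p^2\le\frac{\|a\|_p^2}z\le\frac{\|Sa\|_p^2}{zn^2}\le\frac K{zn}\cdot\frac{4D}z\le\frac{32Dz^{-4}}{(1-\alpha)^2\,\ell_G}\,.
\]
This proves Theorem~\ref{thm:p}\,(1).

\end{document}
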